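\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ot}{\tilde O}
\newcommand{\lsc}{\mathit{lsc}}
\newcommand{\op}{\mathit{op}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\eps}{\varepsilon}

\title{Closing the Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Dictionary Matching with One Gap (DMOG), a dictionary of $d$ patterns, each made of two strings separated by a gap, is preprocessed. A text is then read character by character, and a pattern must be reported whenever an occurrence of it ends. Amir, Kopelowitz, Levy, Pettie, Porat and Shalom solved the problem in $\ot(\delta\cdot\lsc)$ time per character, where $\delta$ is the degeneracy of the dictionary graph and $\lsc$ is the length of the longest suffix chain of subpatterns. They proved a lower bound of $\delta^{1-o(1)}$ from the 3SUM conjecture. The factor $\lsc$ between the two bounds can be as large as $d$, and the conjecture has since been refuted.

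We improve both bounds so that they meet. Let $w$ be the width of the range of gap lengths. After near-linear preprocessing, our algorithm spends $\ot(\min\{\delta\cdot\lsc,\,w,\,\sqrt{\delta w}\})$ amortized time per character and $\ot(1)$ time per match, for arbitrary gap bounds. For uniform gaps the minimum also includes $1+d/w$. The cost is then always $\ot((\delta d)^{1/3})$, whatever the values of $\lsc$ and $w$.

Under the Online Matrix-Vector conjecture, the uniform bound is optimal up to subpolynomial factors for every combination of the four parameters, even with polynomial preprocessing. Under the same conjecture amortization is necessary: on dictionaries of constant degeneracy the amortized cost is $\ot(d^{1/3})$, while the worst-case cost can be $d^{1/2-o(1)}$.
\end{abstract}

\section{Introduction}

A signature for intrusion detection often consists of two fixed strings with arbitrary data between them, and traffic must be scanned for many signatures at once. This application led Amir et al.~\cite{gap} to the problem below. A \emph{gapped pattern} has the form $e=u_e\{\alpha_e,\beta_e\}v_e$, where the \emph{subpatterns} $u_e,v_e$ are nonempty strings and $0\le\alpha_e\le\beta_e\le\infty$. An occurrence of $e$ consists of $u_e$, then any $\alpha_e$ to $\beta_e$ characters, then $v_e$.

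\begin{definition}
The \emph{online DMOG problem} is:\\
\begin{tabular}{ll}
Input: & A set $D$ of $d$ gapped patterns, of total subpattern length $|D|$, given in advance,\\
& and a text $T$ revealed one character at a time.\\
Output: & After the $t$th character, every $e\in D$ with an occurrence that ends there.
\end{tabular}
\end{definition}

Such a pair $(e,t)$ is a \emph{match}, and $\op$ is the total number of matches. (Patterns with no gap can be handled separately by~\cite{AC}.) The gaps are \emph{uniform} if all patterns have the same bounds; this includes the unbounded case $\{0,\infty\}$. The notation $\ot$ hides factors polylogarithmic in a known upper bound $N$ on $|D|$ and $|T|$.

Three more parameters govern the problem. The bipartite multigraph $G_D$ has a left vertex for each distinct first subpattern, a right vertex for each distinct second subpattern, and an edge for each pattern. Its \emph{degeneracy} $\delta$ is the least integer such that every nonempty subgraph has a vertex of degree at most $\delta$. For uniform gaps $G_D$ is simple, so $\delta\le\sqrt d$. Next, $\lsc$ is the maximum number of distinct subpatterns that are suffixes of one string. Finally, with $\alpha^*=\min_e\alpha_e$ and $\beta^*=\max_e\beta_e$, the \emph{width} is
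\[w=\min\{\beta^*-\alpha^*+1,\ |T|\}.\]

\paragraph{Previous Work.}
Table~\ref{tab} lists the best bounds known to us. The offline algorithms of Amir, Levy, Porat and Shalom~\cite{ALPS} and of Hon et al.~\cite{Hon} pay for each admissible gap length. The online algorithms of~\cite{gap} orient $G_D$, and all of them pay for $\lsc$. A later variant, in which each pattern is reported only once in the whole text, is studied in~\cite{DROG}.

The lower bounds of~\cite{gap} assume the 3SUM conjecture, which Alman and Vassilevska Williams~\cite{AV} recently refuted. The Online Matrix-Vector (OMv) conjecture~\cite{HKNS} is not affected by that result. Whether OMv yields a lower bound for DMOG was left open in~\cite[Appendix A]{gap}.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
& Time per Character & Gaps & Remark\\
\hline\hline
\cite{ALPS} & $\ot(w)$ & uniform & offline\\
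\cite{Hon} & $\ot(\gamma)$ & any & offline\\
\cite{gap} & $\ot(\delta\cdot\lsc)$ & any & worst case\\
\cite{gap} & $O(\lsc+\sqrt{\lsc\cdot d})$ & uniform & worst case\\
\cite{gap} & $\ot(\lsc+\sqrt{\lsc\cdot d}\,(\beta^*-\alpha^*+M))$ & any & worst case\\
\cite{gap} & at least $\delta^{1-o(1)}$ & uniform & assumes 3SUM\\
\hline\hline
Theorem~\ref{t:main} & $\ot(\min\{\delta\cdot\lsc,\,w,\,\sqrt{\delta w}\})$ & any & amortized\\
Theorem~\ref{t:main} & $\ot(\min\{\delta\cdot\lsc,\,w,\,\sqrt{\delta w},\,1+d/w\})$ & uniform & amortized\\
Theorem~\ref{t:lb} & at least $\min\{\delta\cdot\lsc,\,w,\,\sqrt{\delta w},\,1+d/w\}^{1-o(1)}$ & uniform & amortized, assumes OMv\\
Theorem~\ref{t:wc} & at least $\min\{\delta\cdot\lsc,\,\sqrt d\}^{1-o(1)}$ & uniform & worst case, assumes OMv\\
\hline
\end{tabular}
\caption{\footnotesize Bounds for DMOG, excluding the time to report matches. Here $\gamma$ is the number of gap lengths allowed by at least one pattern, and $M$ is the length of the longest second subpattern.}\label{tab}
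\end{table}

\subsection{Our Results}

\begin{theorem}\label{t:main}
After $\ot(|D|)$ expected preprocessing time, online DMOG can be solved on every text $T$ in total time $\ot(|T|\cdot\tau+\op)$, where
\[
\tau=\min\{\delta\cdot\lsc,\ w,\ \sqrt{\delta w}\}.
\]
For uniform gaps the same holds with
\[
\tau=\min\{\delta\cdot\lsc,\ w,\ \sqrt{\delta w},\ 1+d/w\}\ \le\ 1+(\delta d)^{1/3}.
\]
Only the preprocessing is randomized, the output is always correct, and $|T|$ need not be known in advance.
\end{theorem}

The last inequality holds because $(\sqrt{\delta w})^{2}\cdot(d/w)=\delta d$. The central new term is $\sqrt{\delta w}$. It improves on both the online bound $\delta\cdot\lsc$ and the offline bound $w$ whenever $\delta\ll w\ll\delta\cdot\lsc^2$. For example, take uniform gaps with $\delta=O(1)$ and $\lsc=w=d^{2/3}$. Every earlier upper bound in Table~\ref{tab}, online or offline, is at least $d^{2/3}$, and ours is $\ot(d^{1/3})$.

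\paragraph{Scope.}
Our upper bounds are amortized, which Theorem~\ref{t:wc} shows to be necessary. Unlike~\cite{gap}, we do not optimize logarithmic factors or working space. Our lower bounds concern the online problem only. For non-uniform gaps they show tightness in terms of $\delta$, $\lsc$ and $w$, and the best additional dependence on $d$ remains open.

\subsection{The Lower Bound Story}

There are two obstacles. The first is that an algorithm may hide its work in the time allowed for reporting. We keep the output small by abandoning each round of the reduction at its first match. For one-letter subpatterns this is a routine reduction in the style of~\cite{HKNS}, and it gives a bound of about $\delta$.

The second obstacle appears when we try to exceed $\delta$. A suffix chain of length $\ell$ activates $\ell$ vertices at once, but it takes $\ell$ characters to spell, so nothing is gained on average. We instead use the fact that $\ell^2$ substrings cross the middle of a word of length $2\ell$. Together they can store a matrix column with $\delta\ell^2$ entries, and each has degree only $\delta$.

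In the next two theorems the algorithms may be randomized, with correct output and expected time bounds.

\begin{theorem}\label{t:lb}
Assume the OMv conjecture. Fix $\eps>0$ and $\xi,\eta,\zeta\ge0$ such that
\[\kappa=\min\{\xi+\eta,\ \zeta,\ (\xi+\zeta)/2,\ 1-\zeta\}>0.\]
Consider dictionaries with $d\le m$, $\delta\le m^\xi$, $\lsc\le m^\eta$ and uniform gaps $\{0,3\lfloor m^\zeta\rfloor\}$. No online algorithm with polynomial preprocessing time handles these dictionaries, on texts of length polynomial in $m$, in total time $O(|T|\cdot m^{\kappa-\eps}+\op\cdot m^{\zeta-\eps})$.
\end{theorem}

The four terms of $\kappa$ are the exponents of the four terms of $\tau$. For $\xi\le1/2$, the choice $\zeta=(2-\xi)/3$ and $\eta=(1-2\xi)/3$ gives $\kappa=(1+\xi)/3$. So $(\delta d)^{1/3}$ is the best possible bound in terms of $\delta$ and $d$ alone.

\begin{theorem}\label{t:wc}
Assume the OMv conjecture. Fix $\eps>0$ and $\xi,\eta\ge0$ with $0<\xi+\eta\le1/2$. Consider uniform dictionaries with $d\le m$, $\delta\le m^\xi$ and $\lsc\le m^\eta$. No online algorithm with polynomial preprocessing time spends $O(m^{\xi+\eta-\eps}(1+k))$ time on every single character, where $k$ is the number of matches at that character.
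\end{theorem}

Thus the bound $\delta\cdot\lsc$ of~\cite{gap} is optimal in the worst case whenever it is at most $\sqrt d$. The choice $\xi=0$, $\eta=1/2$ separates worst-case time from amortized time.

\subsection{The Upper Bound Story}

Following~\cite{gap}, we give each pattern to one of its two subpatterns, its \emph{owner}, so that no vertex owns more than $\delta$ patterns. We then fix a length $\ell$ and distinguish three kinds of owners.

Only $O(\ell)$ \emph{short} owners can end at a given position, so their patterns cost $\ot(\delta\ell)$ per character (Section~\ref{s:orient}).

Occurrences of \emph{long aperiodic} owners may be very numerous, but all of them can be attached to a set of text positions of density $\ot(1/\ell)$, called anchors. We pay $\ot(w)$ per anchor, however many subpatterns are attached to it, for a cost of $\ot(w/\ell)$ per character (Section~\ref{s:anchors}). The main difficulty is to do this online. When an anchor is seen, it is not yet known which of its subpatterns the text will complete.

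Occurrences of \emph{long periodic} owners form arithmetic progressions, and at most $\ell$ progressions start at each position. We pay once per progression, again $\ot(\delta\ell)$ per character. Taking $\ell\approx\sqrt{w/\delta}$ balances the three costs (Section~\ref{s:final}).

Several ingredients are borrowed. Encoding subpatterns as intervals for range searching goes back, for this problem, to~\cite{ALPS,Hon}. Sampling positions by their content, with periodic regions treated separately, is the idea of string synchronizing sets~\cite{KK}; see also winnowing~\cite{SWA} and the anchors of~\cite{LPS}. Our Lemma~\ref{l:anchors} is a variant that is built from the dictionary and is sparse in every text. Heavy paths are from~\cite{ST}.

\section{OMv: Conditional Lower Bounds}

In the OMv problem a $K\times K$ Boolean matrix $A$ is given, then $K$ vectors arrive, and each must be multiplied by $A$ before the next is revealed. The conjecture is that no algorithm with error probability $1/3$ takes total time $K^{3-\Omega(1)}$. In the OuMv problem each of the $K$ rounds gives a set of rows and a set of columns, and asks whether the selected submatrix contains a $1$.

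\begin{theorem}[\cite{HKNS}]\label{t:oumv}
Under the OMv conjecture, no algorithm with error probability $1/3$ solves OuMv in total time $K^{3-\Omega(1)}$.
\end{theorem}

\paragraph{Tiling.}
Let $n_1,n_2\le m$. Suppose that an $n_1\times n_2$ matrix can be preprocessed in time $O(m^c)$ so that polynomially many rounds are answered in amortized expected time $O(n_1n_2m^{-\eps})$ each. Set $m=\lceil K^{1/(c+1)}\rceil$, cut $A$ into $O(K^2/(n_1n_2))$ tiles, and pass every round to every tile. The expected total time is $O(K^2m^c+K^3m^{-\eps})$. By Markov's inequality this contradicts Theorem~\ref{t:oumv}. So in both proofs it suffices to handle one tile.

\begin{proof}[Proof of Theorem~\ref{t:lb}]
Let $\mu=\min\{\xi,\kappa\}$, and put
\[
\Delta=\lfloor m^\mu\rfloor,\quad \ell=\lfloor m^{\kappa-\mu}\rfloor,\quad W=\lfloor m^\zeta\rfloor,\quad n_1=\Delta\ell^2,\quad n_2=\lfloor W/\ell\rfloor .
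\]
We have $\kappa-\mu\le\eta$ and $2\kappa-\mu\le\zeta$. If $\mu=\xi$, these follow from $\kappa\le\xi+\eta$ and $\kappa\le(\xi+\zeta)/2$. If $\mu=\kappa$, they follow from $\eta\ge0$ and $\kappa\le\zeta$. Hence $\ell\le m^\eta$ and $n_1\le W$. Also $n_1n_2=\Theta(m^{\kappa+\zeta})$ and $n_1n_2\le m^{\kappa+\zeta}\le m$.

Give each row $r$ a letter $a_r$ and each column $c$ a word $Z_c$ of length $2\ell$. All these letters are distinct, and $\#$ is one more letter. Assign $\Delta$ rows to each of the $\ell^2$ pairs $(p,q)$ with $1\le p\le\ell<q\le2\ell$. For every $1$-entry $(r,c)$, add the pattern
\[a_r\,\{0,3W\}\,F,\]
where $F$ runs from the $p$th to the $q$th letter of $Z_c$ and $(p,q)$ is the pair of row $r$. Right vertices have degree at most $\Delta$, so $\delta\le\Delta$. The members of a suffix chain share $c$ and $q$, so $\lsc\le\ell$. Finally, $d\le n_1n_2\le m$.

In a round, feed the letters of the selected rows and then the words of the selected columns. Stop as soon as some character causes a report. Then feed $3W+1$ copies of $\#$, which prevents occurrences from spanning two rounds. The rows and columns take at most $n_1+2\ell n_2\le3W$ characters, so all gaps among them are admissible. Therefore a report happens exactly when the selected submatrix contains a $1$.

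A round has $O(W)$ characters. At most one of them has matches, and it has at most $\Delta\ell\le m^\kappa$. The amortized cost of a round is thus $O(Wm^{\kappa-\eps}+m^{\kappa}m^{\zeta-\eps})=O(n_1n_2m^{-\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wc}]
Let $\Delta=\lfloor m^\xi\rfloor$, $\ell=\lfloor m^\eta\rfloor$ and $n_1=n_2=\Delta\ell$. Assign $\Delta$ rows to each $p\in\{0,\dots,\ell-1\}$, and give each column $c$ a single letter $b_c$. For every $1$-entry $(r,c)$ add $a_r\{0,2n_1\}\#^{p}b_c$, where $p$ is the number of row $r$. Then $\delta\le\Delta$, $\lsc\le\ell$ and $d\le m$.

In a round, feed the selected row letters and then $\#^\ell$. For each selected column $c$, feed $b_c$ and then undo the memory writes that it caused, as in~\cite{AVW}. Stop at the first character that causes a report, and finally undo the whole round. Again a report happens exactly when the submatrix contains a $1$. The round involves $O(n_1)$ characters and at most $n_1$ matches, so it costs $O(n_1m^{\xi+\eta-\eps})=O(n_1n_2m^{-\eps})$.
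\end{proof}

\paragraph{Variants.}
Both proofs also work for unbounded gaps. In the first, undo each round instead of feeding $\#$; the texts then have length at most $3W$. For $\xi\le1/2$ and $\eta\le1$, adding patterns over unused letters raises $d$, $\delta$ and $\lsc$ to within constant factors of their stated bounds. For a binary alphabet, encode each letter as $110\,c_10\,c_20\cdots$, where $c_1c_2\cdots$ is its fixed-length binary name. Occurrences stay aligned, and lengths and gap bounds grow by a factor $O(\log m)$.

\section{DMOG via Graph Orientation}\label{s:orient}

Let $n=|T|$. \emph{Position} $i$ is the boundary after the first $i$ characters, and $T[i,j)$ is the string between positions $i$ and $j$; it \emph{begins} at $i$ and \emph{ends} at $j$. At \emph{time} $t$ we have read $T[0,t)$. Put $\alpha'_e=\alpha_e+|v_e|$ and $\beta'_e=\beta_e+|v_e|$. Then $(e,t)$ is a match exactly when
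\begin{equation}\label{e:match}
v_e\text{ ends at }t,\quad\text{and}\quad u_e\text{ ends at some }i\in[t-\beta'_e,\ t-\alpha'_e].
\end{equation}
We discard patterns with $\alpha_e>N$ and cap each $\beta_e$ at $2N$. All structures that change during the scan are kept in balanced search trees that start empty, so no initialization is needed. One such tree removes repeated reports of the same match.

\paragraph{Strings as Intervals.}
A set of strings has an Aho--Corasick automaton~\cite{AC}, built in near-linear time. In $\ot(1)$ amortized time per character it finds the longest member that ends at the current position. It lists the other members that end there, by decreasing length, in constant time each.

Add the empty string to the set, and make each string a child of its longest proper suffix in the set. Number this tree in preorder, and let $I(s)$ be the interval of numbers in the subtree of $s$. Then $s$ ends at $i$ exactly when $I(s)$ contains the number of the longest member ending at $i$. We record this number for every position. It is called $x(i)$ for the set of first subpatterns and $y(i)$ for the set of second subpatterns.

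\paragraph{Boxes and Cells.}
We work in a fixed dimension with integer coordinates of size $O(N)$. A \emph{cell} is a product of dyadic intervals $[k2^h,(k+1)2^h)$. Each box splits into $\ot(1)$ disjoint cells, and each point lies in $\ot(1)$ cells. Keeping a search tree for each nonempty cell gives two standard structures with $\ot(1)$ update time:
\begin{itemize}
\item a set of points, in which the point of a query box with the smallest first coordinate is found in $\ot(1)$ time;
\item a set of boxes, in which the $k$ boxes containing a query point are listed in $\ot(1+k)$ time.
\end{itemize}

\paragraph{Testing and Posting.}
We store all points $(i,x(i))$. We can then \emph{test} a pattern at the current time in $\ot(1)$ time, by checking~\eqref{e:match}. Alternatively, when $u_e$ ends at $i$ we can \emph{post} $e$ for $i$, by inserting the box $[i+\alpha'_e,\,i+\beta'_e]\times I(v_e)$. At each time $t$ we list the posted boxes that contain $(t,y(t))$. Each of them gives a match.

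\paragraph{Owners.}
Repeatedly delete a vertex of minimum degree from $G_D$, and let it own its remaining edges~\cite{CN}. Each vertex owns at most $\delta$ patterns. The next lemma is essentially the algorithm of~\cite{gap}.

\begin{lemma}\label{l:own}
Let $S$ be a set of vertices of which at most $k\ge1$ end at any one position. The patterns owned by $S$ can be matched online in total time $\ot(n\delta k+\op)$.
\end{lemma}
\begin{proof}
List the vertices of $S$ that end at the current time. A right vertex tests each pattern it owns. A left vertex posts each pattern it owns, trimming the time interval so that it starts after the previous box of that pattern. The boxes of a pattern are then disjoint and have the same union as before, so each match is listed once.
\end{proof}

When gaps are uniform and wide, most occurrences of a first subpattern are redundant.

\begin{lemma}\label{l:wide}
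For uniform gaps, online DMOG can be solved in total time $\ot(n(1+d/w)+\op)$.
\end{lemma}
\begin{proof}
Let $W=\beta^*-\alpha^*+1$, and divide time into phases of $W$ positions. In each phase, post $e$ only for the first position $i_1$ and the last position $i_2$ at which $u_e$ ends. The first post is made at time $i_1$ and the second at the end of the phase. Since $i_2-i_1<W$, the two boxes cover the boxes of all occurrences in between. The second post is early enough, because the first box reaches time $i_1+\beta'_e\ge i_1+W$, which is past the end of the phase. The interval in~\eqref{e:match} meets at most two phases, so each match is listed at most four times.

To find first occurrences, list the first subpatterns that end at the current position by decreasing length. Stop on reaching one already seen in this phase, since its suffixes have been seen too. To find last occurrences, do the same at the end of the phase, taking the positions in reverse order. Each phase costs $\ot(d)$ plus $\ot(1)$ per position, and there are at most $1+n/W\le2n/w$ phases.
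\end{proof}

\section{DMOG via Anchors}\label{s:anchors}

Let $\per(s)$ be the smallest period of $s$. Fix an integer $\ell\ge1$. A string is \emph{short} if its length is less than $5\ell$. Any other string is \emph{periodic} if $\per(s)\le\ell$, and \emph{aperiodic} otherwise. We will use the following fact.
\begin{quote}
(P) If $\per(s)\le\ell$, then every substring of $s$ of length $2\ell$ has smallest period $\per(s)$.
\end{quote}
Indeed, by the theorem of Fine and Wilf~\cite{FW} the smallest period of the substring divides $\per(s)$. The substring contains a full period of $s$, so this divisor is a period of $s$ too.

\subsection{Choosing the Anchors}

\begin{definition}
A \emph{right $\lambda$-anchoring} of a set of strings gives each string $v$ an offset $0\le r(v)\le\min\{\lambda,|v|\}$. It comes with an online procedure, taking $\ot(1)$ amortized time per character, that declares some positions already read to be \emph{anchors}. For every text:
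\begin{itemize}
\item[(A1)] if $v=T[j,t)$, then $j+r(v)$ is declared by time $t$;
\item[(A2)] any $k$ consecutive positions contain $\ot(1+k/\lambda)$ anchors.
\end{itemize}
A \emph{left $\lambda$-anchoring} has offsets $l(u)$ in the same range, and (A1) is replaced by: if $u$ ends at $i$, then $i-l(u)$ is declared by time $i$.
\end{definition}

Every set has a \emph{trivial} $1$-anchoring, with all offsets zero and all positions declared.

\begin{lemma}\label{l:anchors}
For any set of aperiodic subpatterns, a right $\ell$-anchoring and a left $\ell$-anchoring can be built in $\ot(|D|)$ expected time.
\end{lemma}
\begin{proof}
We start with the right anchoring. The \emph{key} of $v$ is its shortest aperiodic prefix; it is found in linear time from the border array of $v$. No key is a proper prefix of another, so at most one key begins at any position. We give each key $z$ an offset $r(z)\le\ell$, and $v$ inherits the offset of its key. An automaton finds all occurrences of keys. When $z$ is found to begin at $j$, we declare $j+r(z)$. This gives (A1) and the time bound for the procedure.

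The offset of $z$ depends on $F=z[\ell,4\ell)$.

\emph{Type 1: $\per(F)>\ell$.} The $\ell$ strings $z[o,o+4\ell)$ with $0\le o<\ell$ all contain $F$. They are distinct, since an equality between two of them would give $F$ a period smaller than $\ell$. Collect these strings over all keys of type~1, identifying equal ones with a suffix tree. Mark each distinct string independently with probability $\min\{1,9\ln N/\ell\}$. By Chernoff and union bounds, with probability at least $1/2$ every key of type~1 has between $1$ and $18\ln N$ marked strings. Check this, and repeat until it holds. Let $r(z)$ be the least $o$ whose string is marked.

\emph{Type 2: $\per(F)=\pi\le\ell$.} Extend $F$ to a maximal substring $z[f,g)$ with period $\pi$. Since $z$ is aperiodic, $f>0$ or $g<|z|$. Put $r(z)=f$ if $f>0$, and $r(z)=g\bmod\ell$ otherwise.

Offsets are at most $\ell$. So for (A2) it suffices to show that the keys beginning in a block $[j_0,j_0+\ell)$ produce $O(\log N)$ distinct anchors.

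Let $j_1$ and $j_2$ be the first and last positions of the block at which a key of type~1 begins. All anchors from keys of type~1 lie in $[j_1,j_1+\ell)\cup[j_2,j_2+\ell)$, and a marked string begins at each of them. The strings of length $4\ell$ that begin in $[j_1,j_1+\ell)$ are exactly the $\ell$ strings of the key at $j_1$, and likewise for $j_2$. Hence there are at most $36\ln N$ such anchors.

If a key of type~2 begins at a position $j$ of the block, then its copy of $F$ contains $G=T[j_0+2\ell,j_0+4\ell)$. By (P), $\pi=\per(G)$, which does not depend on the key. Let $T[f^*,g^*)$ be the maximal extension of $G$ with period $\pi$. If $f>0$, the anchor is $f^*$. Otherwise $j+g=g^*$, so the anchor is congruent to $g^*$ modulo $\ell$, and it lies in $[j_0,j_0+2\ell)$. Hence there are at most three such anchors.

For the left anchoring, apply the construction to the reversed strings. Keys become suffixes, and at most one key ends at any position. When a key $z$ ends at $i$, we declare $i-l(z)$. Property (A2) follows from the argument above applied to the reversed text.
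\end{proof}

\subsection{Matching Pairs of Anchors}

\begin{lemma}\label{l:core}
Let $D'\subseteq D$. Suppose its first subpatterns have a left $\lambda$-anchoring and its second subpatterns have a right $\rho$-anchoring. After $\ot(|D|)$ preprocessing time, $D'$ can be matched online in total time
\[\ot\Big(n\Big(1+\frac{w}{\lambda\rho}\Big)+\op\Big).\]
\end{lemma}
\begin{proof}
Split the subpatterns at their offsets: $u_e=u_e^-u_e^+$ with $|u_e^+|=l(u_e)$, and $v_e=v_e^-v_e^+$ with $|v_e^-|=r(v_e)$. Let $o_e=l(u_e)+r(v_e)$. Three of the four pieces, together with the gap, will be handled by a box. The last piece $v_e^+$ may still be unread, and will be handled lazily.

\paragraph{Points and boxes.}
Number the sets $\{u_e^-\}$ and $\{v_e^-\}$ as in Section~\ref{s:orient}, and call the numbers of position $i$ respectively $x^-(i)$ and $y^-(i)$. Number the trie of $\{u_e^+\}$ in preorder, and let $I(u_e^+)$ be the interval of the subtree of $u_e^+$. For a left anchor $a$, let $x^+(a)$ be the number of the deepest trie node spelled by the text read so far, starting from $a$. Keeping this value current takes at most $\min\{\lambda,n\}$ trie steps per anchor, which is $\ot(n)$ in total by (A2).

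For a left anchor $a$, a right anchor $b$ and a pattern $e$, define
\begin{align*}
z(a,b)&=\big(x^-(a),\ x^+(a),\ y^-(b),\ b-a\big),\\
Q_e&=I(u_e^-)\times I(u_e^+)\times I(v_e^-)\times[\alpha_e+o_e,\ \beta_e+o_e].
\end{align*}
Then $z(a,b)\in Q_e$ exactly when three conditions hold: $u_e$ has been read and ends at $a+l(u_e)$; the string $v_e^-$ ends at $b$; and the gap from $a+l(u_e)$ to $b-r(v_e)$ lies in $[\alpha_e,\beta_e]$.

\paragraph{Paths and lists.}
Split the trie of $\{v_e^+\}$ into heavy paths, continuing from each node to a child with the most leaves below it. A walk from the root meets at most $1+\log_2d$ paths. The \emph{top} of a path is the string spelled by its highest node. Each path ends at its own leaf, so the tops have total length at most $|D|$.

For a path $P$ and a cell $C$, let $L(P,C)$ list the patterns $e$ such that $v_e^+$ lies on $P$ and $C$ is one of the cells into which $Q_e$ splits. Sort each list by $|v_e^+|$. We store only nonempty lists, and their total size is $\ot(d)$.

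\paragraph{The algorithm.}
An automaton finds all occurrences of tops, and we record each at the position where it begins. At most $1+\log_2d$ tops begin at any position, so this costs $\ot(n)$. The \emph{event} $(b,P)$ happens at the first time when $b$ has been declared a right anchor and the top of $P$ has been read starting at $b$.

At this event, take all left anchors $a$ declared so far with
\begin{equation}\label{e:window}
\alpha^*\le b-a\le\beta^*+\lambda+\rho .
\end{equation}
Form the set of distinct cells that contain at least one of the points $z(a,b)$. For each such cell $C$, start a \emph{cursor} on $L(P,C)$.

For this cursor, a pattern $f$ of the list is \emph{due} at time $b+|v_f^+|$. The cursor starts at the first pattern whose due time has not passed, found by binary search, and waits in a priority queue. At the due time it checks whether $v_f$ ends there. If so, it reports $f$ and moves to the next pattern. If not, it is discarded. Within one time step, we first update numbers and anchors, then handle events, and then run all cursors that are due.

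\paragraph{Correctness.}
Suppose a cursor reports $f$ at time $t$. Then $v_f$ begins at $b-r(v_f)$, and some point $z(a,b)$ lies in $C\subseteq Q_f$. So $(f,t)$ is a match.

Conversely, let $(e,t)$ be a match in which $u_e$ ends at $i$ and $v_e$ begins at $j$. Put $a=i-l(u_e)$ and $b=j+r(v_e)$, and let $P$ be the path of $v_e^+$. By (A1), the event $(b,P)$ happens at some time in $[b,t]$. Since $i\le b$, by that time $a$ has been declared and $u_e$ has been read. Also $a$ satisfies~\eqref{e:window}. Hence $z(a,b)\in Q_e$, and a cursor starts on a list $L(P,C)$ that contains $e$, at or before $e$.

Let $f$ be $e$ or any earlier pattern in this list. Then $v_f^-$ ends at $b$, because $z(a,b)\in C\subseteq Q_f$. Also $v_f^+$ is a prefix of $v_e^+$, because both lie on $P$. So the check for $f$ succeeds. The cursor therefore survives and reports $e$ at time $t$.

\paragraph{Running time.}
By (A2) there are $\ot(1+n/\rho)$ events. Each examines at most $n+1$ left anchors, and at most $\ot(1+(w+\rho)/\lambda)$ of them. It spends $\ot(1)$ time and starts $\ot(1)$ cursors per anchor examined. Using the first estimate when $n<\rho$ and the second otherwise, the total is $\ot(n(1+w/(\lambda\rho)))$.

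Each cursor makes at most one failed check. A successful check is charged to its match $(f,t)$. The match determines $P$ and $b=t-|v_f^+|$, and leaves $\ot(1)$ choices for $C$. At most one cursor is started for each triple $(b,P,C)$, so each match is charged $\ot(1)$ times.
\end{proof}

With two trivial anchorings the lemma gives $\ot(nw+\op)$. In that case it is enough to try in~\eqref{e:window} only the $\gamma$ admissible gap lengths, so the offline bound of~\cite{Hon} is also attained online, up to logarithmic factors.

\section{Combining the Algorithms}\label{s:final}

Periodic strings cannot be anchored sparsely, since they may occur at every position. Instead we treat each arithmetic progression of occurrences as one object, and do range searching on residues modulo the period. The details are in Appendix~\ref{app}.

\begin{lemma}\label{l:per}
After $\ot(|D|)$ preprocessing time, the patterns with a periodic owner can be matched online in total time $\ot(n\delta\ell+\op)$.
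\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $n$ is known. Lemma~\ref{l:own}, applied to all vertices, gives the term $\delta\cdot\lsc$. Lemma~\ref{l:core} with trivial anchorings gives $w$. For uniform gaps, Lemma~\ref{l:wide} gives $1+d/w$.

It remains to obtain $\sqrt{\delta w}$. We may assume $w\ge\delta$, since otherwise $w$ is the smaller term. Let $\ell$ be the power of two with $\sqrt{w/\delta}\le\ell<2\sqrt{w/\delta}$. Partition the patterns by their owners, and run four algorithms side by side.
\begin{itemize}
\item Short owners: use Lemma~\ref{l:own} with $k=10\ell$.
\item Periodic owners: use Lemma~\ref{l:per}.
\item Aperiodic left owners: use Lemma~\ref{l:core} with the left $\ell$-anchoring of Lemma~\ref{l:anchors} and the trivial right anchoring.
\item Aperiodic right owners: use Lemma~\ref{l:core} with the trivial left anchoring and the right $\ell$-anchoring of Lemma~\ref{l:anchors}.
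\end{itemize}
The total time is $\ot(n(\delta\ell+w/\ell)+\op)=\ot(n\sqrt{\delta w}+\op)$.

To handle unknown $n$, preprocess for all $O(\log N)$ possible values of $\ell$, and keep an estimate $n'$ that doubles whenever the text exceeds it. After each doubling, choose the best algorithm for $n'$ and replay the text read so far, with output suppressed. As a function of $n$, the quantity $n\tau$ is nondecreasing and grows by at most a factor of four when $n$ doubles. So each of the $O(\log n)$ stages costs $\ot(n\tau+\op)$.
\end{proof}

\appendix
\section{Full Details for Section~\ref{s:final}}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:per}]
Let $s$ be a periodic subpattern and $\pi=\per(s)$. A \emph{series} of $s$ is a maximal progression $t_1,t_1+\pi,t_1+2\pi,\dots$ of positions at which $s$ ends. The series is \emph{open} at time $t\ge t_1$ if $T[t_1-|s|,t)$ has period $\pi$. Consecutive occurrences in a series overlap by at least $\pi$ characters. So the members of the series are exactly the times congruent to $t_1$ modulo $\pi$ at which it is open.

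Two series of $s$ are never open together. Otherwise $s$ would end at two positions less than $\pi$ apart, and would have a period smaller than $\pi$.

\paragraph{Tracking the series.}
By (P), all series open at time $t$ have the same period $\pi=\per(T[t-2\ell,t))$. They all stay open if the next character repeats the one $\pi$ places earlier, and otherwise they all close. Thus one comparison per character detects closings.

Likewise, all periodic subpatterns that end at $t$ have the same period $\pi$. Let $T[h,t)$ be the longest suffix of $T[0,t)$ with this period. All of these subpatterns begin at $h$ or later, and any that begins at $h+\pi$ or later also ends at $t-\pi$. So a subpattern whose series starts at $t$ is among the $\ell$ longest periodic subpatterns ending at $t$. We list these with an automaton, and check for each whether it ends at $t-\pi$.

Hence there are $O(n\ell)$ series, and all openings and closings are found in $\ot(n\ell)$ time. In each time step we handle closings, then openings, and then reports. It remains to spend $\ot(1)$ time per series and owned pattern, $\ot(\ell)$ per character, and $\ot(1)$ per match.

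For a pattern $e$ whose owner has period $\pi$, let
\[R_e=\{g\bmod\pi:\ \alpha'_e\le g\le\beta'_e\}.\]
This is a cyclic interval of residues, so each of its shifts and reflections is a union of at most two ordinary intervals. We keep separate range structures for each modulus $\pi\le\ell$.

\paragraph{Left owners.}
Consider a series of $u_e$ with first member $i_1$ and last member $i_k$. It \emph{serves} time $t$ if some member lies in $[t-\beta'_e,t-\alpha'_e]$. This holds exactly when
\begin{equation}\label{e:serve}
i_1+\alpha'_e\le t\le i_k+\beta'_e\quad\text{and}\quad(t-i_1)\bmod\pi\in R_e .
\end{equation}
Necessity is clear. For sufficiency, the residue condition gives an integer $i\equiv i_1\pmod\pi$ in $[t-\beta'_e,t-\alpha'_e]$. If $i<i_1$, then $i_1$ also lies in this interval. If $i>i_k$, then $i_k$ does. Otherwise $i$ is itself a member.

Condition~\eqref{e:serve}, together with $y(t)\in I(v_e)$, says that the point $(t,y(t),t\bmod\pi)$ lies in one of at most two disjoint boxes. We insert these boxes when the series opens, with no upper limit on time. When it closes, we replace them by boxes with the limit $i_k+\beta'_e$. The temporary boxes cause no false reports. Indeed, a query at time $t$ concerns only positions before $t$, and while the series is open every such position from $i_1$ on that is congruent to $i_1$ is a member.

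If the preceding series of $u_e$ had last member $i^*$, we also trim the new boxes so that they start after time $i^*+\beta'_e$. Since $i^*<i_1$, the times removed are already served by $i^*$. The boxes of $e$ are now disjoint. At time $t$ we query $(t,y(t),t\bmod\pi)$ for every $\pi\le\ell$, and this lists each match exactly once.

\paragraph{Right owners.}
For each $\pi\le\ell$, store the points $(i,x(i),i\bmod\pi)$ as the text arrives. Suppose a series of $v_e$ opens at $t_1$. Call a position $i$ \emph{useful} if $u_e$ ends at $i$ and $(t_1-i)\bmod\pi\in R_e$. The points of the useful positions are those that lie in one of at most two boxes.

Let $t_0\equiv t_1\pmod\pi$ be the earliest time of the progression not yet dealt with; initially $t_0=t_1$. Let $i$ be the smallest useful position with $i\ge t_0-\beta'_e$. Let $t$ be the smallest time with
\[t\ge\max\{t_0,\ i+\alpha'_e\}\quad\text{and}\quad t\equiv t_1\pmod\pi .\]
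We claim that $t$ is the next match of $e$ in this series, provided the series is still open at $t$.

Since $i$ is useful, some $t^*\equiv t_1\pmod\pi$ lies in $[i+\alpha'_e,i+\beta'_e]$. Thus $t\le\max\{t_0,t^*\}\le i+\beta'_e$, and $(e,t)$ is a match. Conversely, a match at a time $t'\ge t_0$ of the series uses a useful position $i'\ge t_0-\beta'_e$. Then $i'\ge i$, so $t'\ge i+\alpha'_e$, and hence $t'\ge t$. This proves the claim.

We look for $i$ among the stored points. If it has not been read yet, we put the boxes of $e$, restricted to first coordinate at least $t_0-\beta'_e$, into a waiting structure for modulus $\pi$. Every new point queries this structure. Each pattern that it finds has its boxes removed and takes that point as its $i$. This is in time, since $t>i$.

Once $i$ is known, we schedule $e$ for time $t$. At time $t$ we report $e$ and repeat with $t_0=t+\pi$. When the series closes, we cancel the scheduled report or the waiting boxes of each pattern that $v_e$ owns. Each repetition costs $\ot(1)$, and all but the last produce a match.

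A series has at most $\delta$ owned patterns, so the total time is $\ot(n\ell\delta+\op)$.
\end{proof}

\end{document}
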